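\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}
\title{\bf The Price of Staying Connected: Algorithms and Hardness for the Budgeted Connected Dominating Set Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The budgeted connected dominating set problem ({\sc Bcds}) asks for at most $k$ vertices that induce a connected subgraph and dominate as much of a graph as possible. Khuller, Purohit and Sarpatwar gave a $\frac1{13}(1-\frac1e)$-approximation, and the later published ratios known to us are below $0.11$. We give a randomized polynomial time algorithm with ratio $\frac{16}{25}(1-e^{-3/2})-\eps$, which exceeds $0.497$ for small $\eps$. We also show that the ratio $1-\frac1e$ of maximum coverage is out of reach: it is NP-hard to approximate {\sc Bcds} within $0.6294$. More generally, a hardness gap of $\sigma$ for Steiner tree rules out every ratio above $(1-e^{-\sigma})/\sigma$.
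\end{abstract}

\section{Introduction}

A connected dominating set is the standard model of a backbone in a wireless network~\cite{GK}. If only $k$ backbone nodes can be afforded, one wants them to be connected and to reach many other nodes. This is the {\sc Bcds} problem.

Khuller, Purohit and Sarpatwar~\cite{KPS} proved that it has a constant approximation ratio, namely $\frac1{13}(1-\frac1e)\approx0.049$. Lamprou, Sigalas and Zissimopoulos~\cite{LSZ} raised this to $(1-e^{-7/8})/11\approx0.053$. Xu et al.~\cite{Xu} and Wang et al.~\cite{Wang} studied a wider class of submodular objectives with a locality parameter $h$, and obtained $\frac{1-1/e}{2h+3}$ and $\frac{1-1/e}{2h+2}$. For domination these ratios are below $0.11$.

The known hardness bound is the $1-\frac1e$ inherited from maximum coverage~\cite{Feige,LSZ}. Inamdar et al.~\cite{Inamdar} extend it to parameterized algorithms. This leaves open whether connectivity costs anything at all. We show that it does, and that it costs less than a quarter of the ratio.

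\subsection{Other Related Work}

When profits are additive, {\sc Bcds} becomes the unrooted budgeted tree problem, for which Paul et al.~\cite{Paul} obtain ratio $\frac12$. For the companion $k$-MST problem, Garg's factor $2$~\cite{Garg} was recently lowered to $1.94281$ by Gholami et al.~\cite{Gholami}. For Steiner tree, the factor $\ln4+\eps$ of Byrka et al.~\cite{BGRS} was recently lowered to $1.288$ by Li et al.~\cite{Li}.

We borrow several ideas. Labeling by a process that ignores global connectivity, and then examining the labels near an optimal solution, is the idea of~\cite{KPS}. Buying a random small tree from a linear program that is solved afresh each time, and charging an edge for the lifetime of its witnesses, come from~\cite{BGRS}. Bounded pieces with exponential clocks, on shifted geometric scales, are used in~\cite{Li}. Letting unprofitable vertices shorten a metric goes back to Goemans and Williamson~\cite{GW}, and a multiscale version appears in~\cite{Gholami}. We guess vertices to reduce the radius as in~\cite{AK}, and combine two Lagrangian solutions as in~\cite{JV,CRW}.

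\subsection{Our Contributions}
Throughout, let
\[
\rho=\tfrac23(1-e^{-3/2})=0.5179\ldots,\qquad \rho^*=\tfrac{24}{25}\rho=0.4971\ldots
\]
\begin{itemize}
\item[-] Section~\ref{sec:lag} treats the Lagrangian version of {\sc Bcds}. In the Lagrangian sense, we obtain a $1-e^{-3/2}$ fraction of the optimal coverage with $\frac32$ times the budget.
\item[-] Section~\ref{sec:bcds} gives a $(\rho^*-\eps)$-approximation for {\sc Bcds} that never exceeds the budget (Theorem~\ref{thm:main}).
\item[-] Section~\ref{sec:hard} shows that ratio $0.6294<1-\frac1e$ is NP-hard (Theorem~\ref{thm:hard}). We do not determine the exact threshold.
\end{itemize}

\section{Preliminaries}

\noindent{\sc Budgeted Connected Dominating Set (Bcds).} The input is a graph $G=(V,E)$ on $n$ vertices and an integer $k$. Among the sets $S$ with $|S|\le k$ and $G[S]$ connected, maximize the size of the closed neighborhood $N[S]$. The maximum is denoted by \Opt.

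\smallskip
Treating components separately, we assume that $G$ is connected and $k\le n$. For a graph $H$, $|H|$ is its number of \emph{edges}. Given a set $U\subseteq V$ of \emph{targets}, the \emph{coverage} of $H$ is $f(H)=|N[V(H)]\cap U|$.

We take $1/\eps$ to be a large integer. The notation $O(\cdot)$ hides absolute constants, whereas a \emph{bounded} quantity may depend on $\eps$. To \emph{guess} a bounded number of vertices or small integers is to try all possibilities.

A \emph{pendant subtree} of a rooted tree consists of a vertex, some of its children, and all descendants of these children.

\begin{lemma}[Folklore]\label{lem:split}
Let $s\ge1$ be an integer. A rooted tree with at least $s$ edges has a pendant subtree with between $s$ and $2s$ edges. Hence every tree splits into edge-disjoint subtrees with at most $2s$ edges each, all but one of which have at least $s$ edges.
\end{lemma}
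\begin{proof}
Take a lowest vertex with at least $s$ edges below it. Each child accounts for at most $s$ of them, so add children until $s$ is reached. For the second claim, remove the subtree and repeat.
\end{proof}

Two known results are needed, both only in Section~\ref{sec:hard}.

\smallskip
\noindent{\sc $\sigma$-Gap Steiner Tree.} The input is a connected graph with polynomially bounded positive integer lengths, a set of terminals and an integer $L$. Distinguish the case that a shortest Steiner tree has length at most $L$ from the case that it has length at least $\sigma L$. (Scaling and rounding give such lengths with an arbitrarily small loss in $\sigma$.)

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a~\cite{CC}]\label{thm:CC}
{\sc $\sigma$-Gap Steiner Tree} is NP-hard for $1<\sigma<96/95$.
\end{theorem}

\begin{theorem}[Feige~\cite{Feige}; see~\cite{FLT} for this form]\label{thm:Feige}
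Fix $\delta>0$. Given a set system and an integer $k_0$, it is NP-hard to distinguish the case that $k_0$ sets cover all elements from the case that, for every $x$, any $x$ sets cover at most a $1-e^{-x/k_0}+\delta$ fraction of them.
\end{theorem}

\section{Where Earlier Approaches Lose}

The algorithm of~\cite{KPS} has three steps, and each loses a constant factor.

\emph{Labeling.} Single vertices are chosen greedily, and each may need an extra vertex to connect it. We buy connected pieces instead. A new component pays a fee, which is later spent on connecting it.

\emph{Connecting.} The quota Steiner tree subroutine loses a factor $2$. On the hard instances of Section~\ref{sec:hard}, paying $\sigma$ times the optimum for connections limits the ratio to $(1-e^{-\sigma})/\sigma$, which is below $0.433$ for $\sigma=2$. We therefore need a cheaper way to connect.

\emph{Cutting.} A tree that is only slightly too large can lose half its profit when it is cut to size. We split the instance into regions of small radius, where cutting loses only in proportion. The paths that hold the regions together cannot be cut, so our Lagrangian algorithm must pay for them only once.

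\section{Lagrangian Connected Domination}\label{sec:lag}

\begin{theorem}\label{thm:lag}
Fix $\eps$ and $p$. There is a randomized polynomial time algorithm that takes $G$, targets $U$, a set $R$ of between $1$ and $p$ required vertices, and a rational $\lambda>0$, and returns a tree $H$ in $G$ containing $R$. For every tree $T$ in $G$ containing $R$,
\[
\mathbb E\bigl[f(H)-\lambda|H|\bigr]\ \ge\ \kappa\bigl(\rho f(T)-\lambda|T|\bigr)-O(\eps)\bigl(f(T)+\lambda|T|\bigr).
\]
This holds with $\kappa=1$, and if $|R|=1$ it also holds with $\kappa=\frac32$.
\end{theorem}

\subsection{Algorithm}

The algorithm moves through larger and larger scales. At each scale it buys profitable clusters. Their surplus becomes the profit at the next scale, and the remaining profit becomes a discount on distances.

An \emph{instance} consists of a pseudometric $d$ on $V$ and at most $n$ \emph{items}. Item $u$ has a weight $w_u\ge0$ and a set $\Gamma_u\subseteq V$. We write $\gamma$ for the largest diameter of a set $\Gamma_u$. Graphs in an instance may use any pair of vertices as an edge, and $c(\cdot)$ denotes total $d$-length. A graph \emph{touches} $u$ if it has a vertex in $\Gamma_u$. A \emph{solution} is a connected graph containing $R$. Its \emph{value} is the weight of the items it touches minus its length.

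In the first instance $I_0$, $d$ is the distance in $G$ and the items are the targets, with $w_u=1/\lambda$ and $\Gamma_u=N[u]$. Thus $\gamma\le2$. A solution of value $v$ yields a tree $H$ in $G$ with $f(H)-\lambda|H|\ge\lambda v$. All later instances have $\gamma=0$.

Let $K=\eps^{-2}$ and $q=168\cdot2^K\eps^{-2}$. For a \emph{shift} $i\in\{1,\dots,K\}$ put
\[
h_j=2^{i+jK},\qquad M_j=12h_j/\eps .
\]
We describe the step from $I_j$ to $I_{j+1}$, writing $h=h_j$ and $M=M_j$. Note that $\gamma\le2\le h$.

A \emph{piece} is a tree with at most $q+1$ edges, possibly a single vertex. Its \emph{charge} $\hat c(Q)$ is $c(Q)$ if it shares a vertex with a piece already bought, and $c(Q)+M$ otherwise. Items start unmarked, with label $b_u=0$. The following program has one variable for each unmarked item:
\begin{equation}\label{eq:lp}
\max\sum_u\pi_u\quad\text{subject to}\quad 0\le\pi_u\le w_u,\qquad
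\sum_{u\text{ touched by }Q}\pi_u\le\hat c(Q)\ \text{ for all pieces }Q.
\end{equation}

\medskip\hrule
\begin{algo}{\sc Random Profit Labeling.}\label{alg:label}

\noindent{\bf Input:} An instance and the fee $M$.\quad{\bf Output:} Clusters and labels.
\begin{enumerate}
\item Solve~\eqref{eq:lp}. If $\pi_u=w_u$ for every unmarked $u$, go to Step 4. Otherwise let $x_Q$ be optimal dual multipliers of the piece constraints, and let $\ell_u$ be the sum of $x_Q$ over the pieces touching $u$.
\item Let each piece $Q$ ring at Poisson rate $x_Q$. A ring draws a uniform $\theta\in[0,1]$ and selects the unmarked items $u$ that are touched by $Q$ and have $\theta\ell_u\le1$.
\item At the first ring that selects an item, buy $Q$, mark the selected items, and give them the labels $b_u=w_u-\pi_u$. Return to Step 1.
\item While two components of the bought graph are within distance $M$, join them by a shortest edge. The final components are the \emph{clusters}. Unmarked items are \emph{dead}.
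\end{enumerate}
\end{algo}
\hrule\medskip

Time matters only in the analysis. The algorithm samples each of its at most $n$ purchases directly.

By complementary slackness, $\pi_u<w_u$ implies $\ell_u\ge1$, $\pi_u>0$ implies $\ell_u\le1$, and every piece that rings is tight. So \emph{an item is marked at rate at most $1$, and at rate exactly $1$ while $\pi_u<w_u$}. Also, a purchase marks every touched item of positive price, so the weight it marks equals $\hat c(Q)$ plus the labels it creates.

For a cluster $C$, let $w(C)$ and $b(C)$ be the total weight and total label of the items marked by its pieces. The earliest piece of each component paid the fee, and each merge in Step 4 spends at most one fee. Therefore
\begin{equation}\label{eq:surplus}
w(C)-c(C)\ge b(C)+M .
\end{equation}
Let $w_D(Q)$ be the weight of the dead items touched by $Q$. The stopping rule gives
\begin{equation}\label{eq:dead}
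w_D(Q)\le\hat c(Q)\qquad\text{for every piece }Q.
\end{equation}

The \emph{zone} of a cluster is the set of vertices within distance $2h$ of it. By Step 4, zones are disjoint. A \emph{link} is a tree $L$ with at most $q$ edges and a distinguished path, such that each vertex of $L$ is within distance $h$ of the path vertex from which it hangs. The \emph{ends} of $L$ are those of the path. Its \emph{net cost} is $\nu(L)=c(L)-w_D(L)$, which is at least $-M$ by~\eqref{eq:dead}. Let $d'$ be the shortest path pseudometric of the following edges:
\begin{enumerate}
\item[(E1)] every pair $xy$, at cost $0$ if $x$ and $y$ lie in the same zone, and $d(x,y)$ otherwise;
\item[(E2)] the ends of each link $L$, at cost $\nu(L)+2M$;
\item[(E3)] the ends of each link $L$ whose ends both lie in zones, at cost $\max\{0,\nu(L)-M+8h\}$.
\end{enumerate}
The instance $I_{j+1}$ has pseudometric $d'\le d$ and one item for each cluster $C$. This item has weight $b(C)$, and $\Gamma_C$ is the set of vertices at $d'$-distance $0$ from the zone of $C$.

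\medskip\hrule
\begin{algo}{\sc Multiscale Labeling.}\label{alg:multi}

\noindent{\bf Input:} $G,U,R,\lambda$.\quad{\bf Output:} A tree containing $R$.
\begin{enumerate}
\item For each shift, construct $I_{j+1}$ from $I_j$ as long as $M_j\le n+n/\lambda$.
\item In each instance, including $I_0$, find by enumeration a best solution with at most $pq$ vertices. Lift it to $I_0$ by Lemma~\ref{lem:lift}.
\item Return a spanning tree in $G$ of the best lifted solution.
\end{enumerate}
\end{algo}
\hrule\medskip

The programs~\eqref{eq:lp} have polynomial size and $0/1$ matrices. Each basic solution thus adds only polynomially many bits to a common denominator of the data, and the running time is polynomial.

\subsection{Analysis}

We first show that the discounts in $d'$ can be realized, even when links compete for the same dead items.

\begin{lemma}\label{lem:lift}
A solution of $I_{j+1}$ of value $v$ can be turned in polynomial time into a solution of $I_j$ of value at least $v-4ph$.
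\end{lemma}
\begin{proof}
Expand the solution into edges (E1)--(E3), and add paths of cost zero to the zones of the items it touches. Suppose that it now meets $N$ zones. Contract these zones, and take a minimal subtree containing them and $R$. Every leaf that is not a zone is required, so the degrees of the zones sum to at most $2N+p$.

We grow a connected graph $S$ from a required vertex, processing this tree outwards. On reaching a zone we add its cluster. Every edge end or required vertex that lies in a zone is joined to the cluster by an edge of length at most $2h$. These joins cost at most $4hN+4ph$. An edge of type (E1) is added as it is.

Consider an edge given by a link $L$ from $x\in S$ to $y$. Let $z$ be the last vertex of its path that is within distance $2h$ of $S$. Let $L'$ consist of the path from $x$ to $z$ and everything hanging from it. Join $z$ to $S$, and add the edges of $L$ outside $L'$.

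The vertices of $L$ outside $L'$ were at distance more than $h\ge\gamma$ from $S$, so $S$ touched none of their items. Hence $c(S)-w_D(S)$ grows by at most $\nu(L)-\nu(L')+2h$. Since $\nu(L')\ge-M$, this is at most the cost of the edge if it has type (E2). If it has type (E3), apply~\eqref{eq:dead} to $L'$ extended to the cluster near $x$. This gives $\nu(L')\ge-2h$, so the growth exceeds the cost of the edge by at most $M-4h$.

The tree has at most $N$ edges of type (E3). The total excess is therefore at most $N(M-4h)+4hN+4ph=NM+4ph$. By~\eqref{eq:surplus}, the $N$ clusters contribute at least $NM$ more than the weights of their items in $I_{j+1}$.
\end{proof}

Next we show that the labels on any small tree account for its net profit. Fix numbers $0\le a_u\le w_u$ before Algorithm~\ref{alg:label} runs, and let $\beta_u=\mathbb E[\min\{a_u,b_u\}]$.

\begin{lemma}\label{lem:labels}
Let $Q$ be a tree with at most $q$ edges, and let $A$ be a set of items touched by $Q$.
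\begin{enumerate}
\item[(i)] For every $t>0$, \ $\beta(A)\ge(1-e^{-t})a(A)-t\,(c(Q)+\gamma)-M$.
\item[(ii)] If $\gamma=0$ and $P$ is a path in $Q$, then $\beta(A)\ge a(A)-c(P)-\frac32\bigl(c(Q)-c(P)\bigr)-M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_s$ be the items of $A$ that are unmarked at time $s$, and let $\pi(s)$ be the prices at that time. After the process stops, its state stays fixed. An item that would receive a positive label is marked at rate exactly $1$, so
\begin{equation}\label{eq:accrue}
\beta(A)=\mathbb E\int_0^\infty\sum_{u\in A_s}\min\{a_u,w_u-\pi_u(s)\}\,ds
\ \ge\ \mathbb E\int_0^\infty\sum_{u\in A_s}\max\{0,a_u-\pi_u(s)\}\,ds .
\end{equation}

(i) We may assume $a(A)\ge M$. Once an item of $A$ is marked, $Q$ can be extended to a bought piece by an edge of length at most $\gamma$. So by~\eqref{eq:lp} the total price of $A_s$ is at most $c(Q)+\gamma$, plus $M$ if $A_s=A$. With $\tau=\int_0^t\Pr[A_s=A]\,ds$ we get
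\[
\beta(A)+t\,(c(Q)+\gamma)\ \ge\ \int_0^t\mathbb E[a(A_s)]\,ds-M\tau\ \ge\ a(A)\max\{1-e^{-t},\tau\}-M\tau .
\]
If $\tau\le1$ we are done. If $\tau>1$, the right side is $(a(A)-M)\tau\ge a(A)-M$.

(ii) Take a walk $v_0,v_1,\dots,v_m$ with $m\ge1$ that uses each edge of $P$ once and each other edge of $Q$ twice. Allowing steps that stay in place, we put each item of $A$ at its own position $i\ge1$, with $v_i$ touching it. Step $i$ leads from $v_{i-1}$ to $v_i$. All steps start \emph{alive}. We kill them so that:
\begin{enumerate}
\item[(a)] every living step dies at rate exactly $1$;
\item[(b)] while step $i$ lives, the item at position $i$, if there is one, is unmarked;
\item[(c)] if step $i$ is dead and step $i+1$ lives, then position $i$ holds a marked item.
\end{enumerate}
In any state, the possible rings $(Q',\theta)$ form an atomless measure space, with measure given by rate. Add to it an atomless set $\Omega_0$ of idle rings, of rate $1$. Let $S_i$ be the set of rings that mark the item at position $i$, empty if there is no such item. Its rate is at most $1$.

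For the living steps, from last to first, choose a set $E_i$ of rate exactly $1$ with
\[
S_i\subseteq E_i\subseteq S_i\cup E_{i+1},
\]
where $E_{i+1}$ means $\Omega_0$ if step $i+1$ is dead or does not exist. A ring in $E_i$ kills step $i$, and the sets are chosen anew after every ring. This maintains (a)--(c).

At time $s$, consider the subforest of $Q$ formed by the living steps. In each component, the earliest living step is step $1$ or, by (c), starts at a vertex that touches a marked item. In the latter case the component is at distance $0$ from a bought piece. Apply~\eqref{eq:lp} to each component. The items at the positions of living steps are unmarked by (b). Their total price is at most the length of the forest, plus $M$ if step $1$ lives.

Keep only these items in~\eqref{eq:accrue}, and integrate. By (a), each step has expected lifetime $1$. For two steps, the first death occurs at rate at most $2$, so its expected time is at least $\frac12$. The expected time of the second death is then at most $2-\frac12$. So each item, each edge of $P$ and the fee count once, and every other edge counts at most $\frac32$ times.
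\end{proof}

{\bf Notation.} We now follow a fixed tree $T$ through the instances. Root $T$ at some $r\in R$. Its \emph{trunk} is the union of the paths from $r$ to $R$. The \emph{height} of a vertex is $\infty$ on the trunk, and otherwise is its largest distance in $T$ to a descendant. Let $n_h$ be the number of vertices of height $h$. This sequence is nonincreasing and sums to at most $|T|$.

A \emph{sketch} in $I_j$ has two parts. The first is a set $Y\subseteq V(T)$ of \emph{nodes} that contains $R$ and is closed under lowest common ancestors. We regard $Y$ as a tree, in which the parent of a node is its nearest proper ancestor in $Y$. The second is a \emph{credit} $0\le a_u\le w_u$ for each item, where each item with positive credit is assigned to a node in $\Gamma_u$. In $I_0$ we take $Y=V(T)$, with $a_u=w_u$ for the targets dominated by $T$ and $a_u=0$ for the others.

The \emph{spine} consists of $r$ and every node $y$ such that the path in $T$ from the parent of $y$ to $y$ has a second vertex of height at least $h=h_j$. It is closed under ancestors and contains all trunk nodes. The \emph{bush} of a spine node $z$ consists of $z$ and the non-spine nodes whose nearest spine ancestor is $z$. These are within distance $h$ of $z$ in $T$, and hence in $d$.

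A spine node is \emph{special} if it is required or does not have exactly one spine child. For the non-root leaves of the spine, the subtrees of $T$ below the second vertices just mentioned are disjoint. Each contains a required vertex or a vertex of height $h$. So the spine has at most $n_h+p$ leaves and at most $2n_h+3p$ special nodes.

Cut the spine into paths at the special nodes. A \emph{limb} is such a path together with the bushes of all its nodes except the top one. The bush of $r$ is one more limb. There are at most $2n_h+3p$ limbs. Each non-root node, with its items, belongs to the limb containing its parent edge, and $r$ belongs to its bush. An edge of $Y$ is a \emph{trunk edge} if its lower node is on the trunk. In each limb, either all spine edges are trunk edges or none is.

Finally, the \emph{potential} of the sketch is
\[
\Phi_j=(1-\eps)\sum_u\bar a_u-\sum_{e\in E(Y)}t_e\,d(e)-\eta_j|Y|,
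\]
where $|Y|$ counts nodes and the coefficients are as follows.
\begin{itemize}
\item For $j\ge1$: $\eta_j=h_{j-1}$, $\bar a_u=a_u$, and $t_e$ is $1$ on trunk edges and $\frac32$ elsewhere.
\item For $j=0$: $\eta_0=\eps$. A limb has $t=1$ if it contains a trunk edge, and $t=\frac32$ otherwise. Its edges have $t_e=t$, and its items have $\bar a_u=(1-e^{-t})a_u$.
\end{itemize}
The choice of $q$ gives $14M_j/q\le\eta_j$ for all $j$.

\begin{lemma}\label{lem:transfer}
Given a sketch in $I_j$, there is a sketch in $I_{j+1}$, depending on the outcome of Algorithm~\ref{alg:label}, whose total credit is never larger and which satisfies
$\mathbb E[\Phi_{j+1}]\ge\Phi_j-7M(2n_h+3p)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, split the limbs into \emph{blocks} with at most $q$ edges each. There are at most $2n_h+3p+2|Y|/q$ blocks. Nodes and items again go with their parent edges, and $r$ goes with one block of its bush. For a part $Q$ of a block, holding the items $A$, define its \emph{gain}
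\[
g(Q)=(1-\eps)\bigl(\bar a(A)-\beta(A)\bigr)-\sum_{e\in E(Q)}t_e\,d(e).
\]
Suppose $Q$ is connected. If $j=0$, use Lemma~\ref{lem:labels}(i) with the $t$ of its limb. If $j\ge1$, use part (ii), taking $P$ to be the spine path of $Q$, or a single vertex if there is none. In both cases
\begin{equation}\label{eq:gain}
g(Q)\le(1-\eps)(M+3)\le M-10h .
\end{equation}

\emph{Choosing nodes.} In each block with spine edges we keep some nodes of its spine path, including both ends. We also keep $r$. The \emph{expense} of a block is $h$ for each node kept, plus $t$ times the $d'$-distances between consecutive kept nodes. Here $t$ is the coefficient of its spine edges. We claim that the nodes can be chosen so that
\begin{equation}\label{eq:expense}
\text{expense}+\text{gain}\le7M\qquad\text{for every block.}
\end{equation}
For a block without spine edges this follows from~\eqref{eq:gain}.

In any other block, call a spine node that lies in a zone, together with its part of the bush, a \emph{site}. Cut the spine path at the sites. Each resulting subpath, with the bush parts of its nodes outside zones, is a \emph{gap}. All items of a gap are dead, because a marked item in the bush of $z$ would put $z$ within $h+\gamma\le2h$ of a cluster.

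Both a gap $Q$ and its bare spine path are links. Let $\nu_Q$ be the smaller of their net costs. If the path has length $c_1$, the bush parts have length $c_2$ and the items have weight $w$, then
\[
t\,\nu_Q\le t\bigl(c_1-\max\{0,w-c_2\}\bigr)\le t\,c_1+c_2-w\le-g(Q).
\]

Call a gap between two sites \emph{free} if $\nu_Q\le M-8h$. A \emph{run} is a maximal connected union of sites and free gaps. By (E3), the spine nodes of the sites of one run are at $d'$-distance $0$ from each other. Keep the two ends of the spine path and the two ends of each run.

If there is no run, the block is a single gap, and (E2) bounds the left side of~\eqref{eq:expense} by $3M+2h$. Otherwise let there be $N\ge1$ runs. We add up $t$ times the $d'$-length, plus the gain, over the parts of the block. A run contributes at most $M-10h$, by~\eqref{eq:gain}. Each of the $N-1$ gaps between runs contributes at most $-(M-8h)$, by (E3). Each of the at most two outer gaps contributes at most $3M$, by (E2). Including the kept nodes, the total is at most
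\[
N(M-10h)-(N-1)(M-8h)+6M+(2N+2)h\le7M .
\]
This proves~\eqref{eq:expense}. The set $Y'$ of kept nodes lies on the spine and contains all special nodes. So it contains $R$ and is closed under lowest common ancestors.

\emph{Choosing credits.} Give a cluster $C$ the credit $\sum\min\{a_u,b_u\}\le b(C)$, summed over the items it marked. The total credit does not increase, and its expectation is $\sum_u\beta_u$. If $C$ has positive credit, one of its items was assigned to the bush of some spine node $z$, and then $z$ is in the zone of $C$. Either $z=r$ or $z$ belongs to a run. In both cases some node of $Y'$ lies in $\Gamma_C$, and we assign $C$ to it.

Summing~\eqref{eq:expense} over the blocks, the terms $\beta_u$ cancel:
\[
\mathbb E[\Phi_{j+1}]\ge(1-\eps)\sum_u\bar a_u-\sum_et_e\,d(e)-7M\Bigl(2n_h+3p+\frac{2|Y|}q\Bigr).
\]
The lemma follows from $14M/q\le\eta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
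Let $\Lambda=|T|+f(T)/\lambda$. Since $n_h$ is nonincreasing, $\sum_{i\ge1}2^in_{2^i}\le2|T|$. Fix a shift with $\sum_jh_jn_{h_j}\le2|T|/K$, so that $\sum_jM_jn_{h_j}=O(\eps)\Lambda$.

If $M_0>\eps\Lambda/p$, then $T$ has at most $pq$ vertices and is itself enumerated. Otherwise let $J$ be largest with $M_{J-1}\le\eps\Lambda/p$. Then $p\sum_{j<J}M_j\le2\eps\Lambda$, and Lemma~\ref{lem:transfer} gives a sketch in $I_J$ with $\mathbb E[\Phi_J]\ge\Phi_0-O(\eps)\Lambda$.

This sketch has total credit at most $\Lambda$. So at most $\Lambda/\eta_J\le12p2^K\eps^{-2}$ of its nodes carry credit at least $\eta_J$. These nodes, $R$, and their lowest common ancestors form a tree with at most $pq$ vertices. It is no longer than $Y$ and misses credit at most $\eta_J|Y|$, so its value is at least $\Phi_J$. By Lemma~\ref{lem:lift}, the expected value of the output in $I_0$ is at least $\Phi_0-O(\eps)\Lambda$.

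Let $T^-$ consist of $r$ and the limbs with $t=1$ in $I_0$. Let $f^-$ be the number of targets belonging to these limbs. Up to $O(\eps)\Lambda$, we have $\Phi_0=X_1+\frac32X_2$, where
\[
X_1=(1-\tfrac1e)\frac{f^-}\lambda-|T^-|,\qquad X_2=\rho\,\frac{f(T)-f^-}\lambda-\bigl(|T|-|T^-|\bigr).
\]
If $|R|=1$, there are no such limbs, and we have the bound for $\kappa=\frac32$.

In general, repeat the argument for $T^-$ with the same shift, $\Lambda$ and $J$, crediting only those $f^-$ targets. In $T^-$ every finite height is below $h_0$, so the expected value is also at least $X_1-O(\eps)\Lambda$. Averaging the two bounds with weights $\frac23$ and $\frac13$ gives $X_1+X_2-O(\eps)\Lambda$. Since $1-\frac1e>\rho$, this proves the bound for $\kappa=1$.
\end{proof}

A \emph{mixture} of two trees is a convex combination of them. Its size and coverage are the corresponding averages.

\begin{corollary}\label{cor:mix}
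In randomized polynomial time we can compute a list of trees containing $R$ with the following property. For any fixed $T$ and $\kappa$ as in Theorem~\ref{thm:lag}, with high probability some mixture of two listed trees has size at most $(\kappa+O(\eps))|T|+2$ and coverage at least $(\kappa\rho-O(\eps))f(T)$.
\end{corollary}
\begin{proof}
List a minimum Steiner tree for $R$, which is computable since $|R|\le p$. This settles the case $f(T)=0$. Also list the outputs of polynomially many runs for each $\lambda=(1+\eps)^i\eps/n\le2n$, $i\ge0$. Since $f(H)-\lambda|H|\le n$, Markov's inequality shows that a run comes within $\lambda$ of the bound of Theorem~\ref{thm:lag} with probability $\Omega(\eps/n^3)$. So with high probability this happens for every such $\lambda$.

Then for every real $\lambda\ge0$ some listed tree has $f(H)-\lambda|H|\ge F-\lambda S$, where $S$ and $F$ are the claimed size and coverage. For $\lambda\le n$, round $\lambda$ up to a grid value, which is at most $(1+\eps)\lambda+\eps/n$. For $\lambda>n$, use the Steiner tree. By linear programming duality, some convex combination of listed trees has size at most $S$ and coverage at least $F$. A basic optimal one uses at most two trees.
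\end{proof}

\section{Budgeted Connected Dominating Set}\label{sec:bcds}

We first allow a small violation of the budget.

\begin{theorem}\label{thm:bi}
Fix $\eps$. Given $G$, $U$, a vertex $r$ and an integer $m$, a randomized polynomial time algorithm finds a connected subgraph $H\ni r$ with $|H|\le(1+\eps)m$. For any tree $T\ni r$ with $m$ edges, $f(H)\ge(\rho^*-\eps)f(T)$ with high probability.
\end{theorem}

It suffices to prove this with $O(\eps)$ in place of $\eps$. Bounded values of $m$ are handled by enumeration, so we assume that $m$ is large in terms of $\eps$.

\subsection{Algorithm}

We split the problem into subproblems of small radius with disjoint targets. One of them, the \emph{core}, gathers the places where $T$ is concentrated. Each of the others contains only a tiny part of $T$.

\medskip\hrule
\begin{algo}{\sc Bicriteria Algorithm for Bcds.}

\noindent{\bf Input:} $G,U,r,m$.\quad{\bf Output:} A connected subgraph containing $r$.
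\begin{enumerate}
\item Guess the frame $W$ and the subproblems $(G_i,U_i,R_i)$ of Lemma~\ref{lem:regions}.
\item In each subproblem, compute the list of Corollary~\ref{cor:mix}. In the core, also list the root alone. Add the candidates of Lemma~\ref{lem:thin} for every ordered pair of listed trees.
\item Form all unions of $W$ with one candidate from each subproblem. Among those that are connected, contain $r$ and obey the size bound, and the single vertex $r$, return the one with largest coverage.
\end{enumerate}
\end{algo}
\hrule

\subsection{Analysis}

In the next two lemmas, every vertex of the graph is within distance $3\eps^2m$ of a vertex $z$, and $H_1,H_2$ are trees containing $z$.

\begin{lemma}\label{lem:thin}
We can compute at most $n$ connected supergraphs of $H_1$ such that, for every $\theta\in[0,1]$ with $\theta|H_2|\le2m$, one of them has size at most $|H_1|+\theta|H_2|+O(\eps m)$ and coverage at least $(1-\theta)f(H_1)+\theta f(H_2)$.
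\end{lemma}
\begin{proof}
We may assume $|H_2|>0$. Split $H_2$ by Lemma~\ref{lem:split} with $s=\lceil\eps m\rceil$. Assign each target dominated by $H_2$ but not by $H_1$ to one subtree that dominates it. Sort the subtrees by decreasing number of assigned targets per edge. For each prefix, add its subtrees to $H_1$, each with a shortest path to $z$.

The shortest prefix with at least $\theta|H_2|$ edges has at least a $\theta$ fraction of the assigned targets. It has at most $\theta|H_2|+2s$ edges and $O(1/\eps)$ subtrees, so the paths add $O(\eps m)$ edges.
\end{proof}

\begin{lemma}\label{lem:bipoint}
Suppose a mixture of $H_1$ and $H_2$ has size at most $S$ and coverage at least $F$, where $0<S\le3m$. Then Lemma~\ref{lem:thin}, applied to pairs from $\{z\},H_1,H_2$, gives a candidate of size at most $\frac23S+O(\eps m)$ and coverage at least $\frac{16}{25}F$.
\end{lemma}
\begin{proof}
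Put $s_i=|H_i|/(\frac23S)$ and $f_i=f(H_i)$, with $s_1\le s_2$. Let $\mu$ be the best coverage of a candidate of the stated size. The pair $(\{z\},H_i)$ shows that $f_i\le\mu\max\{1,s_i\}$. This gives $F\le\frac32\mu$, unless $s_1<1$, $s_2>\frac32$ and $f_2>f_1$.

In that case, the weight of $H_2$ in the mixture is at most $\theta=(\frac32-s_1)/(s_2-s_1)$. Let $\varphi=(1-s_1)/s_2<\theta$. The pair $(H_1,H_2)$ shows that $(1-\varphi)f_1+\varphi f_2\le\mu$. Hence, with $x=s_1(1-s_1)\le\frac14$,
\begin{align*}
F&\le\frac{1-\theta}{1-\varphi}\bigl((1-\varphi)f_1+\varphi f_2\bigr)+\frac{\theta-\varphi}{1-\varphi}f_2
\le\mu\,\frac{1-\theta+(\theta-\varphi)s_2}{1-\varphi}\\
&=\mu\left(\frac32+\frac{x\,(s_2-\frac32)}{s_2^2-s_2+x}\right)
\le\mu\left(\frac32+\frac{s_2-\frac32}{4(s_2-\frac12)^2}\right)\le\frac{25}{16}\,\mu .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:regions}
With a bounded number of guesses, we can compute a subgraph $W$ (the frame) with $O(\eps m)$ edges, bounded sets $r\in Z\subseteq B\subseteq V(W)$, and a bounded number of subproblems $(G_i,U_i,R_i)$, $0\le i\le t$, with the following properties.
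\begin{enumerate}
\item[(i)] The core $G_0$ is an induced subgraph of $G$ with $Z$ contracted to a root, which forms $R_0$. For $i\ge1$, $G_i$ is an induced subgraph and $R_i\subseteq B$. Each $G_i$ has radius at most $3\eps^2m$ from a vertex of $R_i$. The $U_i$ are disjoint subsets of $U\setminus N[B]$.
\item[(ii)] If each $H_i$ is a connected subgraph of $G_i$ containing $R_i$, then $W$ and the $H_i$ together form a connected subgraph of $G$.
\item[(iii)] There are trees $T_i$ in $G_i$ containing $R_i$, with $\sum_i|T_i|\le(1+O(\eps))m$ and $|T_i|\le2\eps^2m$ for $i\ge1$, such that $f(T)\le|U\cap N[B]|+\sum_if_i(T_i)$. Here $f_i$ is the coverage of $U_i$ in $G_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
All distances are taken in $G$.

\emph{The core.} Let $D_0=\lfloor\eps^3e^{-5/\eps}m\rfloor$. Call a vertex of $T$ \emph{crowded} if at least $\eps^2m$ vertices of $T$ lie within $D_0$ of it. Let $Z$ consist of $r$ and a maximal set of crowded vertices at pairwise distances above $2D_0$. Then $|Z|=O(\eps^{-2})$.

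There is an integer $D\in[2D_0,\eps^3m]$ such that at most $\eps m/D$ vertices of $T$ are at distance $D$ or $D+1$ from $Z$. Otherwise, summing over $D$ would give $2(m+1)\ge\eps m(5/\eps-\ln2)$. Let $V_0$ be the set of vertices within $D$ of $Z$. It contains all crowded vertices.

\emph{The cells.} By Lemma~\ref{lem:split}, there is a bounded ordered set $X\subseteq V(T)\setminus V_0$ such that all of $V(T)\setminus V_0$ is within $D_0/2$ of $X$. By averaging, choose an integer $D'\in[D_0/2,D_0]$ such that only a bounded number of vertices of $T$ are at distance $D'$ or $D'+1$ from some member of $X$.

Partition $V$ into cells. One cell is $V_0$. Any other vertex goes to the cell of the first $x\in X$ within distance $D'$, or to a leftover cell if there is none. Since no member of $X$ is crowded, each cell other than $V_0$ has fewer than $\eps^2m$ vertices of $T$. Let $B$ consist of $Z$ and the vertices of $T$ that have a neighbor in another cell. By the choice of $D$ and $D'$, $B$ is bounded. Every component of $T$ inside a cell contains a vertex of $B$.

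\emph{The frame.} Let $W$ consist of $B$ and the following:
\begin{itemize}
\item the edges of $T$ between different cells, whose number is bounded;
\item a shortest path to $Z$ from each vertex of $B\cap V_0$, at most $\eps m$ edges in all;
\item shortest paths for a spanning forest of the graph on $Z$ that joins pairs at distance at most $2D+1$, which take $O(\eps m)$ edges.
\end{itemize}
The nearest members of $Z$ to two adjacent vertices of $V_0$ are within $2D+1$ of each other. So $W$ connects any two vertices of $B$ that lie in the same component of $T[V_0]$. Let $G_0=G[V_0]/Z$ and $U_0=(U\cap V_0)\setminus N[B]$. In $G_0$, the forest $T[V_0]$ and the paths to $Z$ form a connected graph. Let $T_0$ be a spanning tree of it.

\emph{The small parts.} Call a component of $T$ inside a cell other than $V_0$ a \emph{strand}. There are at most $|B|$ strands. Put $\ell=\eps^2m/|B|$, and start with each strand as its own group. While two strands of the same cell are in different groups and within distance $\ell$, join the groups by a shortest path between these strands. This adds at most $\eps^2m$ edges. Let $T_1,\dots,T_t$ be spanning trees of the groups. Let $R_i$ be the vertices of $B$ on the strands of group $i$, and let $G_i$ be induced by the ball of radius $3\eps^2m$ about one of them.

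For each group choose a bounded set of its strand vertices such that all its strand vertices are within $\ell/4$ of this set. Consider a target outside $V_0\cup N[B]$. Among the groups of its cell, take the group $i$ with the nearest chosen vertex, and put the target in $U_i$ if it lies in $G_i$.

If $T$ dominates a target outside $N[B]$, it does so from the target's own cell. If that cell is $V_0$, then $T_0$ dominates it. Otherwise the dominating vertex is on a strand of some group $i$. The target is then within $\ell/4+1$ of a chosen vertex of group $i$, and more than $\ell-1$ from those of the other groups of the cell. So it lies in $U_i$. This proves (i) and (iii).

For (ii), each strand can be replaced by the $H_i$ of its group, and each component of $T[V_0]$ by paths in $W$. So $B$ stays connected. After uncontracting, every component of $H_0$ meets $Z$.

The guesses are $Z$, $D$, $X$, $D'$, $B$, the edges between cells, the sets $R_i$ and the chosen vertices.
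\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
In the core, use Corollary~\ref{cor:mix} with $\kappa=\frac32$ and then Lemma~\ref{lem:bipoint}. This gives a candidate of size at most $|T_0|+O(\eps m)$ and coverage at least $(\rho^*-O(\eps))f_0(T_0)$.

For $i\ge1$, use Corollary~\ref{cor:mix} with $\kappa=1$. The resulting mixtures have total size at most $\sum_{i\ge1}|T_i|+O(\eps m)$ and total coverage at least $(\rho-O(\eps))\sum_{i\ge1}f_i(T_i)$. The smaller tree in each mixture has $O(\eps^2m)$ edges.

Now choose the mixing weights anew, maximizing total coverage subject to this total size. A basic optimal solution has at most one fractional weight. In that subproblem apply Lemma~\ref{lem:thin}, with the smaller tree as $H_1$. This loses no coverage and adds $O(\eps m)$ edges. Since $\rho>\rho^*$, Lemma~\ref{lem:regions} completes the proof.
\end{proof}

\subsubsection{Meeting the Budget Exactly}

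To make room for the violation, we give up one end of the optimal tree. In return we dominate almost everything near another end that is at least as valuable.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, a randomized polynomial time algorithm returns a feasible solution of {\sc Bcds} that, with high probability, dominates at least $\bigl(\frac{16}{25}(1-e^{-3/2})-\eps\bigr)\Opt$ vertices.
\end{theorem}
\begin{proof}
Let $T$ be a spanning tree of an optimal solution, with $m=k-1$ edges. As before, we may assume that $m$ is large. Charge each dominated vertex to one edge of $T$ that has an endpoint dominating it. Write $\omega(\cdot)$ for total charge.

Let $L=\lceil2\ln(1/\eps)\rceil$, $I=1/\eps$, and $s_i=(10L)^{I-i}\lfloor m/(4(10L)^I)\rfloor$ for $0\le i\le I$. By Lemma~\ref{lem:split}, $T$ splits into two subtrees that share one vertex and have at least $s_0$ edges each. Root both at this vertex. In them choose nested pendant subtrees $P_0\supseteq\dots\supseteq P_I$ and $P'_0\supseteq\dots\supseteq P'_I$, respectively, where $P_i$ and $P_i'$ have between $s_i$ and $2s_i$ edges.

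For some $i<I$, both $\omega(P_i)-\omega(P_{i+1})$ and $\omega(P'_i)-\omega(P'_{i+1})$ are at most $\eps\Opt$. By symmetry assume $\omega(P_i)\ge\omega(P'_i)$. Let $Q=P_{i+1}$, and let $T'$ be the tree left when $P'_i$ is pruned from $T$. Then
\[
Q\subseteq T',\qquad|T'|\le m-s_i,\qquad\omega(T')\ge(1-\eps)\Opt-\omega(Q).
\]

Guess $|Q|$, $|T'|$ and a vertex $r$ of $Q$. Apply Theorem~\ref{thm:bi} $L$ times with root $r$ and size $|Q|$, each time taking the undominated vertices as targets. This uses at most $2L|Q|\le0.4s_i$ edges. Each round closes at least a $0.4$ fraction of the remaining shortfall from $\omega(Q)$. So the number of dominated vertices reaches some $y\ge(1-\eps)\omega(Q)$.

Apply the theorem once more, with size $|T'|$ and accuracy $1/(16(10L)^I)$. This uses at most $m-s_i/2$ edges. The union of all these graphs is connected and has at most $m$ edges, and so at most $k$ vertices. With $\rho'=\rho^*-\eps<\frac12$, it dominates at least
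\[
y+\rho'\bigl(\omega(T')-y\bigr)\ \ge\ \rho'\,\Opt+(1-2\rho')\,\omega(Q)-O(\eps)\Opt\ \ge\ (\rho^*-O(\eps))\Opt
\]
vertices. We return the best feasible solution over all guesses, and rescale $\eps$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
If {\sc $\sigma$-Gap Steiner Tree} is NP-hard for some $1<\sigma\le2$, then it is NP-hard to approximate {\sc Bcds} within any constant larger than $\psi=(1-e^{-\sigma})/\sigma$. In particular, by Theorem~\ref{thm:CC}, ratio $0.6294$ is NP-hard.
\end{theorem}

\subsection{Construction}

From one formula, produce a Steiner instance and a set system as in Theorem~\ref{thm:Feige}. They are both yes-instances or both no-instances. Here $1/\delta$ is a large integer.

Root a minimum spanning tree of the terminals, in the shortest path metric, at a terminal $x_0$. We may assume its length is at most $2L$, since otherwise the formula is known to be unsatisfiable. Let the \emph{mass} of any other terminal be the length of its parent edge, divided by the length of this tree. By gluing two copies at $x_0$ and doubling $L$, we may assume that all masses are at most $\frac12$. Missing terminals can be attached by their parent edges. So in a no-instance:
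\begin{equation}\label{eq:robust}
\text{connecting $x_0$ to terminals of mass at least $1-\delta$ costs at least $(\sigma-2\delta)L$.}
\end{equation}

Let $D=\delta^{-2}$ and $a^*=1-\sigma/(e^\sigma-1)$, and fix a rational $a\in[a^*-\delta,a^*]$. A \emph{word} $w$ is a sequence of non-root terminals. Its mass $\mu_w$ is the product of their masses. Let $N\ge k_0/(\delta(1-a))$ be a polynomially bounded integer that makes all the following quantities integral.
\begin{itemize}
\item For each word $w$ of length less than $D$, take a copy of the Steiner instance with lengths multiplied by $aN\mu_w/(DL)$. Subdivide it into unit edges. Identify its terminal $x$ with the root of the copy for $wx$. If $wx$ has length $D$, call this terminal the \emph{hub} $wx$.
\item At each hub $w$, attach $(1-a)N\mu_w/k_0$ copies of the set system. Each set is a vertex adjacent to the hub. Each element is represented by $C$ vertices, adjacent to the sets of its copy that contain it.
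\end{itemize}
The budget is $k=N+1$. Choose the polynomially bounded integer $C$ so that $k$ plus the number of non-element vertices is at most $\delta$ times the number of element vertices. We measure coverage as a fraction of the latter number.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The words of each length have total mass $1$. In the yes case, take a Steiner tree in every copy of the graph and $k_0$ covering sets in every copy of the set system. This gives a tree with at most $aN+(1-a)N=N$ edges and coverage at least $1$.

In the no case, let $S$ be feasible. If $S$ contains no hub, it meets at most one copy of the set system, and its coverage is $O(\delta)$. Otherwise add a path from one of its hubs to the root of the first copy. This takes at most $\sum_i2^{-i}\cdot2aN/D\le4N/D$ edges.

Call a word \emph{reached} if it is a prefix of a hub in $S$. Let $m_i$ be the mass of the reached words of length $i$, so that $1=m_0\ge\dots\ge m_D$. Copies meet only in cut vertices. Thus, inside each reached copy, the solution connects the root to all reached terminals.

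Call a reached copy \emph{bad} if these terminals have mass below $1-\delta$. A bad copy $w$ of length $i$ contributes at least $\delta\mu_w$ to $m_i-m_{i+1}$. So the bad copies have total mass at most $1/\delta$, while the reached copies have total mass at least $Dm_D$. By~\eqref{eq:robust}, a spanning tree of the solution has at least
\[
\frac{aN}D(\sigma-2\delta)\Bigl(Dm_D-\frac1\delta\Bigr)\ge N\bigl(a\sigma m_D-O(\delta)\bigr)
\]
edges in the Steiner copies.

Suppose $S$ has $t_w(1-a)N\mu_w$ set vertices at the hub $w$. With sums over the hubs in $S$, the budget gives
\[
\sum_w\mu_w\bigl(a^*\sigma+(1-a^*)t_w\bigr)\le1+O(\delta).
\]
By Theorem~\ref{thm:Feige} and concavity, the coverage is at most $\sum_w\mu_w(1-e^{-t_w})+O(\delta)$. The tangent at $t=\sigma$ gives
\[
1-e^{-t}\le1-e^{-\sigma}+e^{-\sigma}(t-\sigma)=\psi\,\bigl(a^*\sigma+(1-a^*)t\bigr).
\]
So the coverage is at most $\psi+O(\delta)$. As $\sigma$ tends to $96/95$, $\psi$ tends to $0.62934\ldots$
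\end{proof}

\section{Conclusion and Future Work}

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio for {\sc Bcds} in randomized polynomial time lies between $0.497$ and $0.6294$. In particular it is not $1-\frac1e$. The gap remains open, and Theorem~\ref{thm:hard} ties it to the approximability of Steiner tree.

Our ratio is $\frac{24}{25}$ times the value of $(1-e^{-\sigma})/\sigma$ at $\sigma=\frac32$. It would be interesting to remove the factor $\frac{24}{25}$ lost in Lemma~\ref{lem:bipoint}, or to lower the constant $\frac32$ in Lemma~\ref{lem:labels}. Passing $\frac12$ would also require a different way of meeting the budget exactly. Finally, the degree of our running time is very large, and we do not know a practical algorithm with a comparable guarantee.

\end{document}
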